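\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\thick}{thick}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\uA}{{\underline{A}}}
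\newcommand{\uB}{{\underline{B}}}
\newcommand{\ltensor}{\otimes^{\mathrm{L}}}

\title[A short proof of derived equivalence]{A short proof of derived equivalence
for self-injective 2-Calabi--Yau tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cE$ be a Frobenius category with a projective generator, whose stable
category is Hom-finite and 2-Calabi--Yau. A theorem of Kortegaard says that if two
maximal rigid objects have self-injective stable endomorphism algebras, then an
explicit truncated tensor product is a two-sided tilting complex between these
algebras. We give a short proof, based on a dimension shift and an adjunction.
The hypotheses are only used to produce two conflations and to make two Hom spaces
vanish, so the proof also gives a more general statement.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Kortegaard} Kortegaard proved that self-injective endomorphism algebras of
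maximal rigid objects in a 2-Calabi--Yau stable category are derived equivalent, and
he exhibited a complex of bimodules which realises the equivalence. This extended the
work of August \cite{August} on contraction algebras. The formula for the complex
goes back to August and to Mizuno \cite{Mizuno}.
\medbreak

The purpose of this paper is to give a short proof of Kortegaard's theorem, including
the formula. Apart from textbook facts on Frobenius and derived categories, the only
result used without proof is Keller's criterion, stated below.
\medbreak

\textbf{Two-sided tilting complex}. Let $k$ be a field. For a $k$-algebra $A$, we
write $\cD(A^{\op})$ for the derived category of right $A$-modules, and we regard the
bounded homotopy category $\cK^b(\proj A^{\op})$ of finitely generated projective
right modules as a subcategory of it. Complexes are graded homologically. The
following notion is Rickard's \cite{Rickard}, in the form given by Keller.

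\begin{definition}\label{def:tilting}
A complex $U$ of $B$-$A$-bimodules is a \emph{two-sided tilting complex} if it has the
following properties.
\begin{enumerate}
\item Left multiplication $B\to\Hom_{\cD(A^{\op})}(U,U)$ is bijective, and
$\Hom_{\cD(A^{\op})}(U,U[i])=0$ for $i\neq0$.
\item $U_A$ is isomorphic in $\cD(A^{\op})$ to an object of $\cK^b(\proj A^{\op})$.
\item $A\in\thick(U_A)$. Given (2), this means that $\thick(U_A)=\cK^b(\proj A^{\op})$.
\end{enumerate}
\end{definition}

\emph{Keller's criterion} \cite[8.1.4]{Keller} says that these properties hold if and
only if $-\ltensor_BU\colon\cD(B^{\op})\to\cD(A^{\op})$ is an equivalence.
\medbreak

The result we reprove is \cite[thm.~A and cor.~3.11]{Kortegaard}.

\begin{maintheorem}[Corollary \ref{cor:main}]\label{thm:A}
Let $\cE$ be a $k$-linear Frobenius category whose projective objects are $\add(r)$
for an object $r$. Suppose that the stable category $\cC$ is Hom-finite and
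2-Calabi--Yau, with split idempotents. Let $l,m$ be maximal rigid objects of $\cC$,
represented in $\cE$ by objects having $r$ as a direct summand, and put
\[
A=\cE(l,l),\quad \uA=\cC(l,l),\quad B=\cE(m,m),\quad \uB=\cC(m,m),\quad T=\cE(l,m).
\]
If $\uA$ and $\uB$ are self-injective, then the soft truncation to degrees $\leq1$
\[
\cT=\big(\uB\ltensor_BT\ltensor_A\uA\big)_{\subseteq1}
\]
is a two-sided tilting complex of $\uB$-$\uA$-bimodules. In particular $\uA$ and
$\uB$ are derived equivalent.
\end{maintheorem}

The choice of representatives is the standing convention of
\cite[setup~3.1]{Kortegaard}. It does not affect $\uA$ or $\uB$, and the example in the
last section shows that the formula needs it.
\medbreak

The proof has two steps. First, a dimension shift shows that the natural maps
\begin{equation}\label{eq:two}
T\ltensor_A\uA\longrightarrow\cT\longleftarrow\uB\ltensor_BT
\end{equation}
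are quasi-isomorphisms. Second, $T$ is a tilting bimodule, so by using the left map in
the first argument and the right map in the second we get
\[
\Hom_{\cD(\uA^{\op})}(\cT,\cT[i])
\cong\Hom_{\cD(A^{\op})}(T,\uB\ltensor_BT[i])
\cong\Hom_{\cD(B^{\op})}(B,\uB[i]).
\]
This gives the endomorphism algebra and the vanishing of all self-extensions at once.

The isomorphisms \eqref{eq:two} are known: they are \cite[thm.~3.8]{Kortegaard},
modelled on \cite{August}. In \cite{Kortegaard} they are first obtained for one-sided
complexes, from an explicit five-term complex of projectives. They are then lifted to
bimodules by a dimension count, a lemma on intersections of submodules and a
calculation with elements. After that, the endomorphism algebra and the negative
self-extensions are treated by separate arguments, while the positive self-extensions
and generation are taken from the correspondence between maximal rigid objects and
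silting complexes. Our proof of \eqref{eq:two} works with bimodules from the start,
and none of these steps is needed. The adjunction is the usual one for change of rings,
as in \cite[sec.~2]{Rickard} and \cite[thm.~3.9]{Kortegaard}. The preparatory results
(Theorem \ref{thm:ZZ} and Lemmas \ref{lem:negative} and \ref{lem:T}) are also known.
They are credited where they appear, and proved in order to keep the argument complete.
\medbreak

We also mention some related work. Hua and Keller \cite{HuaKeller} approach August's
results through dg algebras. Yang \cite[thms.~1.1 and 1.2]{Yang} constructs a functor
from objects presented by a rigid object $l$ to two-term complexes, and shows that it is
an equivalence exactly when $\cC(l,\Sigma^{-1}l)=0$. For cluster-tilting objects this
yields the derived equivalence in Theorem \ref{thm:A} by means of a one-sided tilting
complex. Zhang, Zhou and Zhu \cite{ZZZ} extend this to higher cluster-tilting objects.
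The same vanishing condition replaces self-injectivity in our Setup \ref{set:lm}.
Criteria for a derived equivalence to pass to quotient algebras were given by Hu and Xi
\cite[sec.~4]{HuXi}.

\section{Preliminaries}

\begin{setup}\label{set:E}
Let $k$ be a field, and let $\cE$ be a $k$-linear Frobenius category whose projective
objects are $\add(r)$. Here $\add(x)$ denotes the retracts of finite direct sums of
copies of $x$. Let $\cC$ be the stable category, with suspension $\Sigma$.
\end{setup}

Recall that conflations in $\cE$ induce triangles in $\cC$, that $\Sigma^{-1}$ is given
by the syzygy $\Omega$, and that $\Ext^1_\cE(x,y)\cong\cC(x,\Sigma y)$; see
\cite[ch.~I]{Happel}. If $p\to y$ is a deflation with $p$ projective, then every
morphism to $y$ which factors through a projective object factors through $p$. Hence
for each $x$ there is an exact sequence
\begin{equation}\label{eq:stable}
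0\longrightarrow\cE(x,\Omega y)\longrightarrow\cE(x,p)\longrightarrow\cE(x,y)
\longrightarrow\cC(x,y)\longrightarrow0.
\end{equation}

\begin{definition}
An object $x$ is
\begin{itemize}
\item \emph{rigid} if $\cC(x,\Sigma x)=0$;
\item \emph{maximal rigid} if it is rigid, and $y\in\add(x)$ in $\cC$ whenever
$x\oplus y$ is rigid;
\item \emph{good} if it has $r$ as a direct summand in $\cE$.
\end{itemize}
\end{definition}

For good $x$, the class $\add(x)$ is the same in $\cE$ and in $\cC$. Indeed, a retract
of $x^n$ in $\cC$ is a retract in $\cE$ of $x^n\oplus p$ for some projective $p$.

\begin{lemma}\label{lem:yoneda}
Let $x,y\in\cE$, let $x'\in\add(x)$, and put $\Lambda=\cE(x,x)$. Then $\cE(x,x')$ is a
finitely generated projective right $\Lambda$-module, and composition gives natural
isomorphisms
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cE(x',y)\cong\Hom_\Lambda(\cE(x,x'),\cE(x,y))$,
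\item $\cE(x,x')\otimes_\Lambda\cE(y,x)\cong\cE(y,x')$,
\item $\cE(x,x')\otimes_\Lambda\cC(x,x)\cong\cC(x,x')$.
\end{enumerate}
The projectivity statement and \textup{(a)} also hold with $\cC$ in place of $\cE$.
\end{lemma}
\begin{proof}
Each claim is clear for $x'=x$ and passes to finite sums and retracts.
\end{proof}

In the next two results $\cC$ is Hom-finite and 2-Calabi--Yau, so that
$\cC(x,\Sigma y)$ is dual to $\cC(y,\Sigma x)$. The first is due to Zhou and Zhu and
generalises a result of Gei\ss, Leclerc and Schr\"oer \cite{GLS}. We include the
standard approximation argument.

\begin{theorem}[{\cite[cor.~2.5]{ZhouZhu}}]\label{thm:ZZ}
Suppose that $\cC$ is Hom-finite and 2-Calabi--Yau. If $x$ is good and maximal rigid and
$y$ is rigid, then there are conflations
\[
0\to x_1\to x_0\to y\to0\qquad\text{and}\qquad0\to y\to x^0\to x^1\to0
\]
with $x_i,x^i\in\add(x)$.
\end{theorem}
\begin{proof}
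Lift a basis of $\cC(x,y)$ to a morphism $x^n\to y$ in $\cE$, and choose a deflation
$p\to y$ with $p$ projective. Together these form a deflation
$v\colon x_0=x^n\oplus p\to y$. Its kernel $x_1$ lies in a triangle
\[
x_1\xrightarrow{\ u\ }x_0\xrightarrow{\ v\ }y\xrightarrow{\ w\ }\Sigma x_1.
\]
As $\cC(x,v)$ is surjective and $x$ is rigid, $\cC(x,\Sigma x_1)=0$. By duality,
$\cC(x_1,\Sigma x)=0$.

Let $f\in\cC(x_1,\Sigma x_1)$. Since $\cC(x_1,\Sigma x_0)=0$, we have $f=wg$ for some
$g\colon x_1\to y$. Since $\cC(\Sigma^{-1}y,y)=0$, we have $g=hu$ for some
$h\colon x_0\to y$. Now $wh\in\cC(x_0,\Sigma x_1)=0$, so $f=0$. Thus $x\oplus x_1$ is
rigid, and $x_1\in\add(x)$. The second conflation is obtained by working in
$\cE^{\op}$.
\end{proof}

For the next lemma compare \cite[prop.~3.6]{IO} and \cite[lem.~2.5]{Kortegaard}.

\begin{lemma}\label{lem:negative}
Suppose that $\cC$ is Hom-finite and 2-Calabi--Yau. If $x$ is good and maximal rigid and
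$\cC(x,x)$ is self-injective, then $\cC(x,\Sigma^{-1}x)=0$.
\end{lemma}
\begin{proof}
Theorem \ref{thm:ZZ}, applied to the rigid object $\Sigma^2x$, gives a triangle
\[
\Sigma x\longrightarrow x_1\xrightarrow{\ u\ }x_0\longrightarrow\Sigma^2x
\]
with $x_i\in\add(x)$. Since $x$ is rigid, $\cC(x,u)$ is a monomorphism. Its source is a
finitely generated projective $\cC(x,x)$-module, hence injective, so $\cC(x,u)$ splits.
By Lemma \ref{lem:yoneda}(a), $u$ is a split monomorphism in $\cC$. Therefore
$\Sigma^2x$ is a summand of $x_0$, and
$\cC(x,\Sigma^{-1}x)\cong\cC(\Sigma^2x,\Sigma x)=0$.
\end{proof}

\section{Derived equivalences}

We keep Setup \ref{set:E} and add the following assumptions. No Calabi--Yau or finiteness
condition is imposed until Corollary \ref{cor:main}.

\begin{setup}\label{set:lm}
Let $l,m\in\cE$ be good rigid objects with
$\cC(l,\Sigma^{-1}l)=0=\cC(m,\Sigma^{-1}m)$, and suppose that there are conflations
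\begin{equation}\label{eq:conflations}
0\to l_1\to l_0\to m\to0\qquad\text{and}\qquad0\to l\to m^0\to m^1\to0
\end{equation}
with $l_i\in\add(l)$ and $m^i\in\add(m)$. Define $A$, $\uA$, $B$, $\uB$, $T$ and $\cT$
by the formulas in Theorem \ref{thm:A}.
\end{setup}

These assumptions are preserved if we pass to $\cE^{\op}$ and interchange $l$ and $m$.
Doing so leaves $T$ unchanged and interchanges its two sides.
\medbreak

The first lemma is classical tilting theory; for maximal rigid objects it is
\cite[prop.~5.1]{JY}.

\begin{lemma}\label{lem:T}
The bimodule $T$ is a two-sided tilting complex, and $T_A$ has the projective resolution
\begin{equation}\label{eq:resolution}
0\longrightarrow\cE(l,l_1)\longrightarrow\cE(l,l_0)\longrightarrow T\longrightarrow0.
\end{equation}
\end{lemma}
\begin{proof}
Since $l$ is rigid, $\cE(l,-)$ takes both conflations \eqref{eq:conflations} to short
exact sequences. The first is \eqref{eq:resolution}. The second is
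$0\to A\to\cE(l,m^0)\to\cE(l,m^1)\to0$, where the last two terms lie in $\add(T_A)$, so
$A\in\thick(T_A)$.

By \eqref{eq:resolution} and Lemma \ref{lem:yoneda}(a), the groups $\Ext^i_A(T,T)$ are
computed by the complex $\cE(l_0,m)\to\cE(l_1,m)$. This map is surjective because $m$ is
rigid. Its kernel is $\cE(m,m)=B$, acting on $T$ by left multiplication.
\end{proof}

Let $Q$ be a projective resolution of $T$ over $B\otimes_kA^{\op}$, and put
\[
X=Q\otimes_A\uA,\qquad Y=\uB\otimes_BQ,\qquad Z=\uB\otimes_BQ\otimes_A\uA.
\]
Since $k$ is a field, the terms of $Q$, $X$ and $Y$ are projective on each side, over
the pairs of algebras $(B,A)$, $(B,\uA)$ and $(\uB,A)$ respectively. Hence $X$, $Y$ and
$Z$ represent $T\ltensor_A\uA$, $\uB\ltensor_BT$ and $\uB\ltensor_BT\ltensor_A\uA$, and
$\cT$ is the complex $Z_1/dZ_2\to Z_0$. The quotient maps form a commutative square of
complexes of $B$-$A$-bimodules
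\[
\begin{tikzcd}
Q\arrow[r]\arrow[d]\arrow[dr,"\pi"]&X\arrow[d,"\xi"]\\
Y\arrow[r,"\eta"']&\cT.
\end{tikzcd}
\]

\begin{lemma}\label{lem:key}
The maps $\xi$ and $\eta$ are quasi-isomorphisms.
\end{lemma}
\begin{proof}
By the symmetry of Setup \ref{set:lm} it suffices to treat $\xi$. By
\eqref{eq:resolution} we have $H_i(X)=\Tor_i^A(T,\uA)=0$ for $i\geq2$. So we must show
that $X\to Z$ is bijective on $H_0$ and $H_1$. Let $\fb$ be the kernel of $B\to\uB$.
The terms of $X$ are flat over $B$, so there is an exact sequence
\[
0\longrightarrow\fb\otimes_BX\longrightarrow X\longrightarrow Z\longrightarrow0,
\]
and it is enough to prove that $H_i(\fb\otimes_BX)=0$ for $i\leq1$.

First observe that $\cE(m,p)\otimes_BX$ is acyclic for each projective object $p$.
Indeed, $p\in\add(m)$, so by Lemma \ref{lem:yoneda}(b) the complex $\cE(m,p)\otimes_BQ$
is a projective resolution of the $A$-module $\cE(l,p)$. Also $p\in\add(l)$, so this
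module is projective, and $\cE(l,p)\otimes_A\uA\cong\cC(l,p)=0$ by Lemma
\ref{lem:yoneda}(c).

Now apply \eqref{eq:stable} with $x=m$, first to $y=m$ and then to $y=\Omega m$. Since
$\cC(m,\Omega m)=0$, we get exact sequences of right $B$-modules
\begin{gather*}
0\longrightarrow\cE(m,\Omega m)\longrightarrow\cE(m,p_1)\longrightarrow\fb
\longrightarrow0,\\
0\longrightarrow\cE(m,\Omega^2m)\longrightarrow\cE(m,p_2)\longrightarrow
\cE(m,\Omega m)\longrightarrow0,
\end{gather*}
with $p_1,p_2$ projective. They remain exact under $-\otimes_BX$, and their middle terms
become acyclic. Hence
\[
H_i(\fb\otimes_BX)\cong H_{i-2}\big(\cE(m,\Omega^2m)\otimes_BX\big).
\]
The right-hand side vanishes for $i\leq1$, because $X$ is zero in negative degrees.
\end{proof}

\begin{theorem}\label{thm:general}
The complex $\cT$ is a two-sided tilting complex of $\uB$-$\uA$-bimodules. In
$\cD(\uA^{\op})$ it is isomorphic to the complex $\cC(l,l_1)\to\cC(l,l_0)$, placed in
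degrees $1$ and $0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:key}, $\cT\cong T\ltensor_A\uA$ in $\cD(\uA^{\op})$. Applying
$-\ltensor_A\uA$ to \eqref{eq:resolution} and using Lemma \ref{lem:yoneda}(c) gives the
stated complex of finitely generated projectives. Applying it to $A\in\thick(T_A)$ gives
$\uA\in\thick(\cT_\uA)$. This proves (2) and (3) of Definition \ref{def:tilting}.

For (1), the functor $-\otimes_BQ\colon\cD(B^{\op})\to\cD(A^{\op})$ is an equivalence by
Lemma \ref{lem:T} and Keller's criterion. It sends $B$ to $Q$ and $\uB$ to $Y$. So for
every $i$ there are isomorphisms
\begin{align*}
\Hom_{\cD(\uA^{\op})}(\cT,\cT[i])
&\cong\Hom_{\cD(\uA^{\op})}(X,\cT[i])&&\text{(by $\xi$)}\\
&\cong\Hom_{\cD(A^{\op})}(Q,\cT[i])&&\text{(by adjunction)}\\
&\cong\Hom_{\cD(A^{\op})}(Q,Y[i])&&\text{(by $\eta$)}\\
&\cong\Hom_{\cD(B^{\op})}(B,\uB[i])&&\text{(by the equivalence).}
\end{align*}
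The last space is $0$ for $i\neq0$, and is $\uB$ for $i=0$. It remains to identify the
isomorphism for $i=0$. Let $b\in\uB$. Going down from the top, left multiplication by $b$
on $\cT$ is sent in the second line to the chain map $q\mapsto b\,\pi(q)$. Going up from
the bottom, the map $B\to\uB$ with $1\mapsto b$ is sent to $q\mapsto b\otimes q$ in the
third line, and then to $q\mapsto\eta(b\otimes q)=b\,\pi(q)$ in the second. Thus the
resulting bijection $\uB\to\Hom_{\cD(\uA^{\op})}(\cT,\cT)$ is left multiplication.
\end{proof}

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:A}, the complex $\cT$ is a two-sided tilting
complex, and
\[
-\ltensor_\uB\cT\colon\cD(\uB^{\op})\longrightarrow\cD(\uA^{\op})
\]
is a triangulated equivalence.
\end{corollary}
\begin{proof}
Theorem \ref{thm:ZZ} provides the conflations \eqref{eq:conflations}, and Lemma
\ref{lem:negative} gives $\cC(l,\Sigma^{-1}l)=0=\cC(m,\Sigma^{-1}m)$. So Setup
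\ref{set:lm} holds, and the claims follow from Theorem \ref{thm:general} and Keller's
criterion.
\end{proof}

\section{Example}

The following small example shows the role of the summand $r$. Let $\Pi$ be the
preprojective algebra of type $A_2$, let $\cE$ be the category of finite-dimensional
$\Pi$-modules, and take $r=\Pi$. The indecomposable objects of $\cC$ are the simple
modules $S_1$ and $S_2$, and $\Sigma$ interchanges them. The category $\cC$ is
2-Calabi--Yau, and each $S_i$ is maximal rigid with endomorphism algebra $k$.

Take the good representatives $l=S_1\oplus\Pi$ and $m=S_2\oplus\Pi$. If $P_2$ is the
projective cover of $S_2$, there is a conflation $0\to S_1\to P_2\oplus\Pi\to m\to0$.
Theorem \ref{thm:general} then gives $\cT\cong k[1]$.

If we took $l=S_1$ and $m=S_2$ instead, then $\uA$ and $\uB$ would still be $k$, but
$T=\Hom_\Pi(S_1,S_2)=0$ and hence $\cT=0$. So the formula in Theorem \ref{thm:A} can fail
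for representatives which are not good.

\end{document}
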